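# The phase transition of the random language model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random language model is a probabilistic context-free grammar with $N$ hidden symbols and log-normal rule weights. Whether it has a phase transition has been disputed. We prove that it has one as $N\to\infty$, and we locate it. We compute the entropy per word, uniformly in the length of the sentence. Below an explicit temperature, almost all of the parse tree can be recovered from a long sentence. Above it, the words are asymptotically independent of each other and of the tree. This temperature is strictly larger than the one at which the rule weights freeze.

**Contents.** 1. Introduction. 2. Exchangeable grammars and their derivations. 3. Entropy and the disordered phases. 4. The syntactic phase. References. Appendix.

## 1 Introduction

### 1.1 Linguistic and physical context

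Context-free grammars are the basic model for the nested structure of natural and programming languages. To find out what a typical grammar does, DeGiuli [4, 5] introduced the *random language model*, in which the rule weights are random and their spread is set by a temperature. He proposed that, as the temperature decreases, a phase transition separates sentences that look like noise from sentences that carry structure.

This proposal has been contested. Nakaishi and Hukushima [11] reduced the suggested order parameter to the leading eigenvector of a transition matrix and concluded that there is no transition. Lalegani and De Giuli [10] later argued that the original scenario is robust. Recently, Giorlandino, De Giuli and Goldt [8] and De Giuli [6] identified a scaling limit, with many hidden symbols, in which the model is related to Derrida's random energy model [7]. They predict several transitions in that limit. The same relation is used in [9] to study how transformers learn random languages.

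To our knowledge, these works are not rigorous, and there has been no theorem saying when the sentences of the model contain syntactic information. We give such a theorem, with the exact threshold.

### 1.2 Setting and main results

Fix $x,y,\tau>0$. There are $N$ hidden *symbols* and $T=T_N$ *words*, with $\log T/\log N\to\tau$. The *grammar* assigns to each symbol $a$ two probability vectors,

$$M_a(b,b')\propto e^{\sigma g_{abb'}}\quad (b,b'\in[N]),\qquad O_a(w)\propto e^{\sigma' g'_{aw}}\quad (w\in[T]).$$

Here the $g$ and $g'$ are independent standard Gaussian variables, and

$$\sigma^2=\frac{\log N}{2x},\qquad \sigma'^2=\frac{\log T}{2y}.$$

The parameters $x$ and $y$ are the rescaled temperatures of [6, 8].

Given the grammar, start from one uniformly chosen symbol, and rewrite each symbol $a$ independently:

- with probability $p$, into a pair of symbols drawn from $M_a$ (*branching*);
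- with probability $1-p$, into a word drawn from $O_a$ (*emission*).

The result is a binary Galton–Watson tree $\mathscr T$, decorated with a symbol $X_v$ at each vertex and a word at each leaf. We call this decorated tree a *derivation*. Its words, read from left to right, form the *sentence* $W$.

We condition on $W$ having $n$ words. For any $p\in(0,1)$, the tree $\mathscr T$ is then uniform among plane binary trees with $n$ leaves. We write $\mathbf P$ and $\mathbf E$ for this law given the grammar. Entropies $H$, relative entropies $D$ and mutual informations $I$ are computed under $\mathbf P$, so they are functions of the grammar.

The results involve the exponents

$$\alpha=\Big(2-\frac1{4x}\Big)_+,\qquad \beta=\tau\Big(1-\frac1{4y}\Big)_+,\qquad \delta=\tau-\beta. \tag{1}$$

A symbol effectively chooses among $N^\alpha$ pairs and $N^\beta$ words.

In Section 3 we show that, uniformly in $n$, the entropy of the sentence is $(\kappa_n+o(n))\log N$, where

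$$\kappa_n=\min\{\,n\tau,\ \ n(1+\beta),\ \ 1+(n-1)\alpha+n\beta\,\}. \tag{2}$$

The three terms correspond to three phases, which are described by Theorems 3.2 and 4.2.

| Phase | Condition | $\lim\kappa_n/n$ | A long sentence |
|---|---|---|---|
| white noise | $\delta<\min(1,\alpha)$ | $\tau$ | has independent uniform words |
| bag of words | $1<\min(\alpha,\delta)$ | $1+\beta$ | has independent non-uniform words |
| syntactic | $\alpha<\min(1,\delta)$ | $\alpha+\beta$ | reveals its derivation |

The syntactic phase is the region $x<x_c$, where

$$x_c=\frac{1}{8-4\min\{1,\ \tau,\ \tau/(4y)\}}\ \in\ \Big(\frac18,\frac14\Big].$$

For instance, if $T=N$, then $x_c=1/4$ for $y\le 1/4$ and $x_c=y/(8y-1)$ for $y\geq1/4$.

The transition is all-or-nothing. The tree has entropy $\log 4$ per word. Letting $n\to\infty$ and then $N\to\infty$, we prove in Corollary 4.3 that, in probability,

$$\frac1n\, I(\mathscr T;W)\longrightarrow\begin{cases}\log 4&\text{if }x<x_c,\\ 0&\text{if }x>x_c.\end{cases}$$

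Finally, the syntactic phase has a characteristic length $n_*=(1-\alpha)/(\delta-\alpha)$. Shorter sentences are white noise, and longer ones can be parsed exactly (Theorem 4.1). When $\delta<1$, this length diverges like $(x_c-x)^{-1}$.

### 1.3 Comments and perspectives

The scaling of the temperatures and the link with the random energy model come from [6, 8]. The phase diagram of [6] is organized by the lines $x=1/8$, $x=1/2$, $y=1/4$ and $y=1$. The freezing lines $x=1/8$ and $y=1/4$ appear in (1). The other two play no role for the quantities studied here, and the threshold $x_c$ lies strictly between $1/8$ and $1/2$.

Our method is related to Shannon's random coding argument [12] and to Wyner's covering lemma [14]. The connection between random codes and the random energy model is due to Sourlas [13]. The difference is that a grammar reuses the same random rules at every vertex, and a long sentence uses each symbol many times. We deal with this by cutting the derivation into fringe subtrees and proving bounds that hold for all root symbols at once. Controlling a quenched chain through short annealed explorations is a technique that we borrow from Bordenave, Caputo and Salez [2].

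The proofs use only a symmetry of the weights and an equipartition property, so we state the theorems in that generality. They also cover grammars in which each symbol has a few equally likely random rules, similar to those of [3].

We do not determine $I(\mathscr T;W)$ at $x=x_c$. We also do not treat the variant in which the weights are not normalized symbol by symbol. Lastly, our parser knows the grammar. How much text is needed to learn the grammar is a separate question.

## 2 Exchangeable grammars and their derivations

We write $\ell=\log N$. A quantity is *polylogarithmic* if it is bounded by a fixed power of $\ell$, and $\tilde O(\cdot)$ hides such factors. "With high probability" (w.h.p.) refers to the grammar, as $N\to\infty$. The joint law of the grammar and of the derivations sampled from it is denoted by $\mathbb P$.

### 2.1 Weights and outcomes

**Definition 2.1.** A sequence of random grammars is *exchangeable with exponents* $\alpha\in[0,2]$ and $\beta\in[0,\tau]$ if:

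1. the $2N$ vectors $M_a$, $O_a$ are independent, and the law of each is invariant under permutations of its entries;
2. for each $\eta>0$ there is $c>0$ such that, for all large $N$ and all $a$, the entries of $M_a$ outside $[N^{-\alpha-\eta},N^{-\alpha+\eta}]$ have expected sum at most $N^{-c}$, and the same holds for $O_a$ with $\beta$ in place of $\alpha$.

**Proposition 2.2.** *The random language model is exchangeable, with the exponents* (1).

This is a standard fact about the random energy model, and we prove it in the appendix. From now on we consider any exchangeable grammar, and set $\delta=\tau-\beta$.

Sort the entries of $M_a$ in decreasing order. A *branching rule* with *head* $a$ is a pair $(a,r)$ with $r\le N^2$. Its *weight* is the $r$-th largest entry, and its *outcome* is the pair of symbols indexing that entry, with ties broken at random. *Lexical rules* are defined from $O_a$ in the same way, and their outcomes are words. By exchangeability, the outcomes are given by independent uniform bijections, which are independent of the weights.

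Fix $\eta>0$. A rule is *typical* if its weight lies in the interval of Definition 2.1. A derivation is typical if all its rules are. By Markov's inequality, after decreasing $c$, w.h.p. the set

$$B=\{a:\ \text{the atypical rules with head $a$ have total weight greater than }N^{-c}\}$$

has at most $N^{1-c}$ elements. **We condition on the weights throughout and assume this bound.** Only the outcomes remain random, and all our estimates are uniform in the weights.

Under $\mathbb P$, we generate a derivation from the root, choosing each rule according to the weights and revealing its outcome when it is first needed. Suppose that polylogarithmically many outcomes have been revealed. The outcome of any other rule is then uniform among the values still available for its head. In particular:

- for a branching rule, each pair has probability at most $(1+\tilde O(N^{-2}))N^{-2}$;
- the left symbol of that pair, and the right symbol given the left one, each fall in a given set $A$ with probability at most $2|A|/N$;
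- for a lexical rule, each word has probability at most $(1+\tilde O(T^{-1}))T^{-1}$.

### 2.2 Blocks of the derivation tree

The *fringe subtree* $\mathscr T_v$ consists of $v$ and its descendants (see [1] for background). The *span* of $v$ is the interval of positions of the leaves of $\mathscr T_v$. A *$K$-block* is a maximal fringe subtree with at most $K$ leaves. The $K$-blocks partition the leaves, and the number of vertices outside all $K$-blocks is one less than the number of $K$-blocks.

Let $\pi_0$ be the uniform law on $[N]$, and set

$$\Gamma(a,b)=\frac12\sum_{b'}\big(M_a(b,b')+M_a(b',b)\big),\qquad \pi_d=\pi_0\Gamma^d.$$

**Lemma 2.3.**

(i) *For $n>K$, the expected number of $K$-blocks is $O(n/\sqrt K)$.*

(ii) *For any nonnegative function $\varphi$ and any $d\geq0$,*

$$\mathbf E\sum_{v\text{ at depth }d}\varphi(X_v,\mathscr T_v)=\mathbf E\sum_{v\text{ at depth }d}\ \sum_a\pi_d(a)\,\varphi(a,\mathscr T_v).$$

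*The same holds if $v$ is restricted to the roots of $K$-blocks.*

*Proof.* Let $C_j$ be the Catalan numbers. The expected number of fringe subtrees with $j$ leaves is

$$\frac{C_{j-1}\,(n-j+1)\,C_{n-j}}{C_{n-1}}=O\big(n^{3/2}j^{-3/2}(n-j+1)^{-1/2}\big).$$

Summing over $j>K$ gives $O(n/\sqrt K+\sqrt n)$, which proves (i).

For (ii), identify a vertex at depth $d$ with a sequence of $d$ left or right steps. Swapping the two subtrees of an ancestor preserves the uniform law on trees. So the probability that a given sequence is a vertex, or a block root, with a given fringe subtree depends only on $d$. Averaging the law of $X_v$ over the $2^d$ sequences gives $\pi_d$. ∎

### 2.3 Spreading of the symbols

Generate a derivation of a given shape from a given root symbol $a$. Each branching rule that is revealed defines two *arcs*, from its head to the two symbols of its outcome. An arc is a *coincidence* if its target is $a$ or the target of an earlier arc.

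**Lemma 2.4.** *If the shape has polylogarithmic size, then with $\mathbb P$-probability $1-\tilde O(N^{-2})$ there is at most one coincidence. In that case, each symbol occurs at most twice at each depth.*

*Proof.* Given the past, each arc is a coincidence with probability $\tilde O(1/N)$. This gives the first claim.

If there is at most one coincidence, the arcs form a tree directed away from $a$, plus at most one extra arc. A directed walk from $a$ to $b$ is determined by the number $j$ of times it uses the extra arc, and for $j\ge1$ its length increases strictly with $j$. Hence at most two such walks have a given length. Two vertices at the same depth give different walks, because their paths use different arcs when leaving their last common ancestor. ∎

**Lemma 2.5.** *W.h.p., $\sup_d\pi_d(B)=O(\ell^{-10})$. Consequently, for all $n$, the $\mathbf P$-expected number of vertices that have a symbol in $B$ or use an atypical rule is $O(n\ell^{-10})$.*

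*Proof.* Let $L=\lceil10\log_2\ell\rceil$ and $J=\lceil2/c\rceil$. Generate from $a$ the symbols of the complete binary tree of depth $L$. Let $F$ be the event that there are at least two coincidences, or at least $J$ arcs with target in $B$. Then $\mathbb P(F)=\tilde O(N^{-2})$. By Markov's inequality and a union bound over $a$, w.h.p. the probability of $F$ given the grammar is at most $N^{-1/2}$ for every $a$.

Outside $F$, at most $J$ symbols of $B$ appear, each at most twice at depth $L$. Since $\Gamma^L(a,B)$ is the expected proportion of vertices at depth $L$ with a symbol in $B$,

$$\max_a\Gamma^L(a,B)\le 2J\,2^{-L}+N^{-1/2}=O(\ell^{-10}).$$

This bounds $\pi_d(B)$ for all $d\ge L$.

For $d<L$, the path to depth $d$ meets $B$ only if the uniform root symbol or the target of one of its arcs is in $B$. Thus $\mathbb E\sum_{d<L}\pi_d(B)=\tilde O(N^{-c})$, and Markov's inequality concludes. The last assertion follows from Lemma 2.3(ii) and the definition of $B$. ∎

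## 3 Entropy and the disordered phases

This section proves the following two theorems. Recall $\kappa_n$ from (2), and let $\nu=\frac1N\sum_aO_a$.

**Theorem 3.1.** *As $N\to\infty$, in probability,*

$$\sup_{n\ge1}\ \frac1n\,\bigg|\frac{H(W)}{\log N}-\kappa_n\bigg|\longrightarrow0 .$$

**Theorem 3.2.** *Let $\mu$ be the uniform law on $[T]$ if $\delta<\min(1,\alpha)$, or let $\mu=\nu$ if $\alpha>1$. In either case, in probability,*

$$\sup_{n\ge1}\ \frac1n\,D\big(\mathrm{Law}(\mathscr T,W)\ \big\|\ \mathrm{Law}(\mathscr T)\otimes\mu^{\otimes n}\big)\longrightarrow0 .$$

The two cases together cover the whole region $\alpha>\min(1,\delta)$. Note that Theorem 3.2 is at the scale of one nat per word, which is finer than the scale $\log N$ of Theorem 3.1.

### 3.1 Technical lemmas

Let $t$ be a tree with $k$ leaves. For $w\in[T]^k$, let $Q_t(w)$ be the probability, given the grammar, that a derivation of shape $t$ with uniform root symbol is typical and has sentence $w$. For $z\in[N]^k$, let $Q'_t(z)$ be the probability that its branching rules are typical and that its leaf symbols are $z$.

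Fix a set $\mathcal R$ of rules, and list the vertices of $t$ in breadth-first order. A vertex of a derivation is *old* if its rule belongs to $\mathcal R$ or is used at an earlier vertex. Otherwise it is *new*. Let $Q_t(w;S)$ be the contribution to $Q_t(w)$ of the derivations whose set of old vertices is $S$. Define $Q'_t(z;S)$ likewise, with $S$ the set of old internal vertices.

For a connected set $C$ of vertices, containing $\mathrm{in}(C)$ internal vertices and $\mathrm{lf}(C)$ leaves of $t$, put

$$\gamma(C)=1+\alpha\,\mathrm{in}(C)-\delta\,\mathrm{lf}(C).$$

Note that $\mathrm{lf}(C)\le\mathrm{in}(C)+1$.

**Lemma 3.3.** *Suppose that $k+|\mathcal R|$ is polylogarithmic. Then, uniformly in $t,w,z,S$ and in the outcomes of $\mathcal R$,*

$$\mathbb E\big[Q_t(w;S)\mid\text{outcomes of }\mathcal R\big]\le(1+o(1))\,T^{-k}\prod_{C}N^{-\gamma(C)+2\eta|C|}, \tag{3}$$

*where $C$ runs over the connected components of $S$, and*

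$$\mathbb E\big[Q'_t(z;S)\mid\text{outcomes of }\mathcal R\big]\le(1+o(1))\,N^{-k}\,N^{-(\alpha-1-2\eta)|S|}. \tag{4}$$

*Proof.* The left side of (3) is the conditional $\mathbb P$-probability that a derivation is typical, has sentence $w$ and has old set $S$. We generate the derivation in breadth-first order and multiply conditional probabilities. Let $R=|\mathcal R|+2k$.

- At a vertex of $S$, the chosen rule must be typical and already revealed. This has probability at most $RN^{-\alpha+\eta}$ at an internal vertex, and at most $RN^{-\beta+\eta}$ at a leaf.
- At a leaf outside $S$, a newly revealed outcome must equal the prescribed word. This has probability at most $(1+\tilde O(T^{-1}))/T$.
- Let $v$ be the top vertex of a component of $S$. Its symbol must be the head of a rule of $\mathcal R$ or the symbol of an earlier vertex. Since $v$ is the root or has a new parent, $X_v$ is drawn afresh. By the choice of order, the symbols of all earlier vertices are known at that moment. So this has probability at most $2R/N$.

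The product of these bounds gives (3), since $R=N^{o(1)}$ and $T=N^{\tau+o(1)}$.

For (4), the factors for old internal vertices and for tops of components are unchanged. Each leaf that is not the child of an old vertex has a freshly drawn symbol, and contributes $1/N$. Here we compare each new outcome with a uniform pair, at a total cost of $1+o(1)$. A component $C$ has at most $|C|+1$ leaves as children. Relative to $N^{-k}$, it therefore contributes at most

$$N^{|C|+1}\cdot\frac{2R}{N}\cdot\big(RN^{-\alpha+\eta}\big)^{|C|}\le N^{-(\alpha-1-2\eta)|C|}.\qquad ∎$$

Because Lemma 3.3 allows an arbitrary revealed set, it bounds high moments. This gives estimates that hold for all sentences simultaneously. Write

$$f(k)=1+(k-1)\alpha+k\beta,\qquad K=\lceil\ell^4\rceil.$$

**Lemma 3.4.** *W.h.p., the following hold for all trees $t$ with $k\le K$ leaves and all $w,z$. In* (ii)–(iv), *$\eta$ is assumed small enough, and the $o(1)$ is uniform.*

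(i) $Q_t(w)\le N^{-\kappa_k+5\eta k}$.

(ii) *If $\delta<\min(1,\alpha)$, then $Q_t(w)\le(1+o(1))T^{-k}$.*

(iii) *The bound in* (ii) *also holds for a fixed $k$ such that $j\tau<f(j)$ for all $1\le j\le k$.*

(iv) *If $\alpha>1$, then $Q'_t(z)\le(1+o(1))N^{-k}$.*

*Proof.* Let $m=\lceil\ell^7\rceil$. Suppose that $A$ bounds the conditional expectation of $Q_t(w)$ given the outcomes of any set of at most $2Km$ rules.

The moment $\mathbb E[Q_t(w)^m]$ is the probability that $m$ derivations, independent given the grammar, are all typical with sentence $w$. Generating them one after the other shows that it is at most $A^m$. Hence

$$\mathbb P\big(Q_t(w)>(1+1/\ell)A\big)\le(1+1/\ell)^{-m}=e^{-(1+o(1))\ell^6}.$$

There are only $e^{O(\ell^5)}$ pairs $(t,w)$, so w.h.p. $Q_t(w)\le(1+1/\ell)A$ for all of them. The same applies to $Q'_t(z)$. It remains to find $A$, by summing Lemma 3.3 over $S$.

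(i) The ratio $f(j)/j=\alpha+\beta+(1-\alpha)/j$ is monotone in $j$. So for $1\le j\le k$,

$$\frac{f(j)}j\ge\min\Big\{f(1),\frac{f(k)}k\Big\}\geq\frac{\kappa_k}k.$$

A component with $j\ge1$ leaves satisfies $\gamma(C)+j\tau\ge f(j)$, and a component without leaves satisfies $\gamma(C)\geq1$. Since also $\tau\ge\kappa_k/k$, we get $k\tau+\sum_C\gamma(C)\ge\kappa_k$ for every $S$. There are fewer than $4^k$ sets $S$, each of size less than $2k$, and (i) follows.

(ii) We have $\gamma(C)\ge(1-\delta)+(\alpha-\delta)\,\mathrm{in}(C)\ge c_0|C|$ for some $c_0>0$. If $2\eta<c_0$, the sum of (3) over $S$ is at most

$$(1+o(1))\,T^{-k}\big(1+N^{-c_0+2\eta}\big)^{2k}=(1+o(1))\,T^{-k}.$$

(iii) Every component has $\gamma(C)>0$, by the inequalities used for (i). As $k$ is fixed, again $\gamma(C)\ge c_0|C|$ for some $c_0>0$, and we conclude as in (ii).

(iv) Sum (4) over $S$ in the same way. ∎

The next lemma passes from blocks to sentences of any length.

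**Lemma 3.5.** *Assume the conclusion of Lemma 2.5. Suppose that $Q_t(w)\le e^{-\lambda(k)}$ for all $w$ and all $t$ with $k\le K$ leaves, where $\lambda(k)\le Ck\ell$ for a constant $C$. Then, for all $n$,*

$$H(W\mid\mathscr T)\ge\mathbf E\sum_{K\text{-blocks}}\lambda(\text{number of leaves of the block})-O(n/\ell).$$

*The same holds for the string of leaf symbols, with $Q'$ in place of $Q$.*

*Proof.* If a random variable $Y$ and an event $E$ satisfy $\mathbf P(Y=y,\,E)\le q$ for all $y$, then

$$H(Y)\ge\mathbf P(E)\log\frac{\mathbf P(E)}q\ge\log\frac1q-\mathbf P(E^c)\Big(1+\log\frac1q\Big). \tag{5}$$

If $n\le K$, there is a single block, and its root symbol is uniform. Apply (5) given the tree, with $q=e^{-\lambda(n)}$ and with $E$ the event that the derivation is typical. By Lemma 2.5, the average loss is $O(K\ell\cdot n\ell^{-10})$.

If $n>K$, condition also on the symbols at the roots of the blocks. This can only decrease the entropy, and it makes the blocks independent. Whatever the root symbol of a block with $k$ leaves, (5) applies to it with $q=Ne^{-\lambda(k)}$.

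The factors $N$ cost $\ell$ per block, hence $O(n\ell/\sqrt K)=O(n/\ell)$ in total by Lemma 2.3(i). The atypical blocks cost $O(K\ell)$ times the expected number of atypical vertices, hence $O(n\ell^{-5})$ in total. ∎

### 3.2 Proofs of the main statements

*Proof of Theorem 3.1.* Let $\kappa=\min\{\tau,1+\beta,\alpha+\beta\}$. Distinguishing the cases $\alpha\le1$ and $\alpha>1$ shows that $k\kappa\le\kappa_k\le k\kappa+1$ for all $k$.

For the lower bound, apply Lemma 3.5 with $\lambda(k)=(\kappa_k-5\eta k)\ell$. If $n\le K$, the sum over blocks is $\lambda(n)$. If $n>K$, it is at least $n(\kappa-5\eta)\ell\ge(\kappa_n-1-5\eta n)\ell$. In both cases,

$$H(W)\ge H(W\mid\mathscr T)\ge\big(\kappa_n-(5\eta+o(1))n\big)\ell.$$

For the upper bound, note that a symbol has at most $N^{\alpha+\eta}$ typical branching rules and at most $N^{\beta+\eta}$ typical lexical rules. So for $a\notin B$,

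$$H(M_a)\le(\alpha+\eta)\ell+O(1),\qquad H(O_a)\le(\beta+\eta)\ell+O(1).$$

For $a\in B$ these entropies are $O(\ell)$. By Lemma 2.5, such symbols contribute $O(n)$ in total.

We now bound $H(W)$ in three ways.

- Trivially, $H(W)\le n\log T$.
- Describing the leaf symbols and then the words gives $H(W)\le n(1+\beta+\eta)\ell+O(n)$.
- Describing the tree, the root symbol and all the rules gives $H(W)\le(f(n)+2\eta n)\ell+O(n)$.

Since $\eta$ is arbitrary, the theorem follows. ∎

*Proof of Theorem 3.2.* If $\delta<\min(1,\alpha)$, Lemma 3.4(ii) lets us take $\lambda(k)=k\log T-o(1)$ in Lemma 3.5. Therefore $n\log T-H(W\mid\mathscr T)=o(n)$, uniformly in $n$. The left side is the relative entropy in the statement.

If $\alpha>1$, the same argument with Lemma 3.4(iv) shows that the law of the tree and its leaf symbols has relative entropy $o(n)$ with respect to $\mathrm{Law}(\mathscr T)\otimes\pi_0^{\otimes n}$. Applying the emission kernel $O$ at each leaf cannot increase relative entropy, and it sends $\pi_0$ to $\nu$. ∎

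## 4 The syntactic phase

In this section we assume that $\alpha<\min(1,\delta)$. Let

$$n_*=\frac{1-\alpha}{\delta-\alpha},\qquad\text{so that}\qquad k\tau-f(k)=(\delta-\alpha)(k-n_*).$$

Let $n_0$ be the least integer that is at least $2$ and greater than $n_*$. The *constituents* of a derivation are the $2n-1$ pairs (span of $v$, $X_v$). We denote their set by $\mathcal C$.

**Theorem 4.1.** *Fix $n$.*

(i) *If $n<n_*$, the total variation distance between $\mathrm{Law}(\mathscr T,W)$ and $\mathrm{Law}(\mathscr T)\otimes\mathrm{Unif}([T]^n)$ tends to $0$ in probability.*

(ii) *If $n\ge n_0$ and $\eta$ is small enough, the $\mathbf P$-probability that the true derivation is the only typical derivation of $W$, among all shapes, tends to $1$ in probability.*

**Theorem 4.2.** *For every $\varepsilon>0$, there are an integer $n_\varepsilon$ and an estimator $\widehat{\mathcal C}$, which is a function of the grammar and of $W$, such that w.h.p.*

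$$\mathbf E\,\big|\widehat{\mathcal C}\,\triangle\,\mathcal C\big|\le\varepsilon n\qquad\text{for all }n\ge n_\varepsilon.$$

**Corollary 4.3.** *In the random language model, as $N\to\infty$ and in probability,*

$$\limsup_{n\to\infty}\Big|\frac{I(\mathscr T;W)}n-\log4\Big|\to0\quad\text{if }x<x_c,\qquad\quad\sup_n\frac{I(\mathscr T;W)}n\to0\quad\text{if }x>x_c.$$

### 4.1 Technical lemmas

We first show that a rival derivation is unlikely to use any rule that has not been revealed. Put

$$c_1=\min\{1-\alpha,\ \delta-\alpha,\ (\delta-\alpha)(n_0-n_*)\}>0.$$

**Lemma 4.4.** *Fix $K_0\ge n_0$ and $\eta\le c_1/(14K_0)$. Let $w$ be a sentence of length $k\in[n_0,K_0]$, and let $\mathcal R$ be a set of rules of bounded size. For large $N$, given the outcomes of $\mathcal R$, the expected number of typical derivations of $w$ that use a rule outside $\mathcal R$ is at most $N^{-c_1/2}$.*

*Proof.* Such a derivation has a new vertex, so its old set $S$ is not the whole tree. We claim that

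$$\Delta:=k\tau+\sum_C\gamma(C)-f(k)\ge c_1.$$

Let $i$ and $l$ be the numbers of internal vertices and of leaves outside $S$. Let $u\geq1$ be the number of components of the complement of $S$, and let $j$ be the number of components of $S$ that do not contain the root. Since the tree is binary, $i+u=l+j$. Therefore

$$\Delta=j-\mathbb 1_{\{\text{root}\notin S\}}-\alpha i+\delta l=(\delta-\alpha)\,l+(1-\alpha)\,j+\alpha u-\mathbb 1_{\{\text{root}\notin S\}}.$$

There are three cases.

- If the root is in $S$, then $l+j\ge1$, so $\Delta\ge c_1$.
- If the root is not in $S$ and $S\neq\varnothing$, then $j\ge1$. Also $l+j\ge2$, because the root is internal. Thus $\Delta\ge(\delta-\alpha)l+(1-\alpha)(j-1)\ge c_1$.
- If $S=\varnothing$, then $\Delta=(\delta-\alpha)(k-n_*)\ge c_1$.

This proves the claim. Now sum (3) over the boundedly many shapes and sets $S$. The derivations under consideration have expected total probability at most $N^{-f(k)-c_1+5\eta k}$. Given its shape, each typical derivation has probability at least $N^{-f(k)-2\eta k}$. Their expected number is thus at most $N^{-c_1+7\eta k}\le N^{-c_1/2}$. ∎

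Next we consider rivals that use only revealed rules. Let $\mathcal R_0$ be the set of rules of a derivation $\mathcal D$, and let $\mathcal R\supset\mathcal R_0$. Call a symbol *ambiguous* if one of the following holds:

- it occurs at least twice, counted with multiplicity, in the outcomes of the branching rules of $\mathcal R$;
- it is the head of a lexical rule of $\mathcal R_0$ whose outcome is shared by another lexical rule of $\mathcal R$.

**Lemma 4.5.** *Suppose that the fringe subtree of $\mathcal D$ at $v$ contains no ambiguous symbol. Let $\mathcal I$ be an interval in the span of $v$, and let $\mathcal D'$ be a derivation of the words in positions $\mathcal I$ that uses only rules of $\mathcal R$. Then $\mathcal D'$ is the fringe derivation of $\mathcal D$ at a vertex with span $\mathcal I$.*

*Proof.* We use induction on $|\mathcal I|$. If $|\mathcal I|=1$, only one lexical rule of $\mathcal R$ produces the word, and the claim is clear.

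Otherwise, by induction, the two subtrees of $\mathcal D'$ are the fringe derivations of $\mathcal D$ at vertices $v_1$ and $v_2$. These are strict descendants of $v$ with adjacent spans. Each of $X_{v_1}$ and $X_{v_2}$ occurs exactly once in the outcomes of $\mathcal R$. Hence the root rule of $\mathcal D'$ is the rule used at the parent of $v_1$, the vertex $v_1$ is a left child in $\mathcal D$, and $v_2$ is a right child.

The sibling of $v_1$ is also a right child, and its span starts at the same position as that of $v_2$. Of two distinct vertices whose spans start at the same position, the lower one is a left child. So $v_2$ is the sibling of $v_1$, which completes the induction. ∎

Fix $K_0$ and $\eta$ as in Lemma 4.4. Call a derivation *misleading* if there is an interval $\mathcal I$, with $n_0\le|\mathcal I|\le K_0$, whose words have a typical derivation that is not a fringe derivation with span $\mathcal I$. Let $\psi_t(b)$ be the probability, given the grammar, that a derivation of shape $t$ with root symbol $b$ is misleading.

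**Lemma 4.6.** *There is a constant $J=J(\alpha,\beta,\tau)$ such that, for each fixed $L$ and each fixed tree $t$ with $k$ leaves, w.h.p.*

$$\max_a\ \sum_b\Gamma^L(a,b)\,\psi_t(b)\le18\,kK_0J\,2^{-L}+N^{-1/2}.$$

*Proof.* Take an integer $J>\max(2/\tau,\,4/c_1)$. Attach a copy of $t$ to each vertex at depth $L$ of a complete binary tree. Generate a derivation of this shape from $a$, and let $\mathcal R_0$ be its set of rules. The sum in the statement is the expected proportion of misleading copies.

A *chain* is a sequence of typical derivations with two properties. Each derives the words of some interval of the sentence, of length in $[n_0,K_0]$. Each uses a rule that is neither in $\mathcal R_0$ nor in an earlier term.

Whether given derivations form a chain depends only on the true derivation and on the outcomes of their own rules. So we can apply Lemma 4.4 to each term in turn, conditionally on the outcomes of the preceding ones. The expected number of chains of length $J$ is therefore $O(N^{-Jc_1/2})=O(N^{-2})$.

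It follows that, with $\mathbb P$-probability $1-\tilde O(N^{-2})$:

1. there is at most one coincidence (Lemma 2.4);
2. fewer than $J$ lexical rules of $\mathcal R_0$ repeat the outcome of an earlier one, since the contrary has probability $O(T^{-J})$;
3. there is no chain of length $J$.

As in Lemma 2.5, w.h.p. the probability given the grammar that one of these fails is at most $N^{-1/2}$, for every $a$.

Assume that 1–3 hold. Take a maximal chain, and let $\mathcal R$ be the union of $\mathcal R_0$ and of the rules of this chain. Then $|\mathcal R\setminus\mathcal R_0|\le2K_0J$. By maximality, every typical derivation of an interval of length in $[n_0,K_0]$ uses only rules of $\mathcal R$.

By 1 and 2, the number of ambiguous symbols is at most

$$1+2J+3|\mathcal R\setminus\mathcal R_0|\le9K_0J.$$

The copies of $t$ occupy at most $k$ depths, so by Lemma 2.4 each symbol appears in at most $2k$ copies. Thus at most $18kK_0J$ of the $2^L$ copies contain an ambiguous symbol. By Lemma 4.5, none of the others is misleading. ∎

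### 4.2 Proofs of the main statements

*Proof of Theorem 4.1.* If $n<n_*$, then $j\tau<f(j)$ for all $j\le n$. By Lemma 3.4(iii), $Q_t(w)\le(1+o(1))T^{-n}$ for all $t$ and $w$. By Lemma 2.5, $\sum_wQ_t(w)\to1$ for each of the finitely many shapes $t$. These two facts give (i).

For (ii), take $K_0=n$ in Lemma 4.4, and let $\mathcal R=\mathcal R_0$ be the set of rules of the true derivation. With $\mathbb P$-probability $1-o(1)$:

- the true derivation is typical;
- it has no coincidence, and its lexical rules have distinct outcomes;
- no typical derivation of $W$ uses a rule outside $\mathcal R$.

On this event no symbol is ambiguous, and Lemma 4.5 gives uniqueness. Markov's inequality turns this into the statement about $\mathbf P$. ∎

*Proof of Theorem 4.2.* Let $n_0\le K_0\le K_1$ be constants to be chosen, and let $\eta=c_1/(14K_0)$. The estimator examines every interval of length in $[n_0,K_0]$. If the words of the interval have exactly one typical derivation, it adds the constituents of that derivation to $\widehat{\mathcal C}$.

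Let $b_0$ and $b_1$ be the numbers of $K_0$-blocks and $K_1$-blocks. Call a $K_1$-block *bad* if its derivation is atypical or misleading, and let $m$ be the total number of leaves in bad blocks.

A false constituent must come from an interval that meets two $K_1$-blocks or lies in a bad one. There are at most $K_0^2b_1+K_0m$ such intervals, and each contributes fewer than $2K_0$ constituents.

A true constituent is found if its vertex lies in a $K_0$-block with at least $n_0$ leaves, inside a $K_1$-block that is not bad. So at most $b_0+2n_0b_0+2m$ true constituents are missed. By Lemma 2.3(i), for $n>K_1$,

$$\mathbf E\,\big|\widehat{\mathcal C}\,\triangle\,\mathcal C\big|\le C\Big(\frac{n_0\,n}{\sqrt{K_0}}+\frac{K_0^3\,n}{\sqrt{K_1}}+K_0^2\,\mathbf E[m]\Big), \tag{6}$$

where $C$ is an absolute constant.

It remains to bound $\mathbf E[m]$. Atypical blocks contribute $O(K_1n\ell^{-10})$, by Lemma 2.5. Blocks rooted at depth less than $L$ contribute at most $2^LK_1$. For $d\ge L$ we have $\pi_d=\pi_{d-L}\Gamma^L$, so we can combine Lemma 2.3(ii) with Lemma 4.6, applied to the finitely many shapes with at most $K_1$ leaves. W.h.p., for all $n$,

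$$\mathbf E[m]\le2^LK_1+n\big(18K_1K_0J\,2^{-L}+o(1)\big).$$

Choose $K_0$, then $K_1$, then $L$, and finally $n_\varepsilon$, each large enough. Then (6) is at most $\varepsilon n$ for all $n\geq n_\varepsilon$ and all large $N$. ∎

*Proof of Corollary 4.3.* By (1), $x<x_c$ is equivalent to $\alpha<\min(1,\delta)$, and $x>x_c$ is equivalent to $\alpha>\min(1,\delta)$. In the second case, $I(\mathscr T;W)$ is at most the relative entropy in Theorem 3.2, and we are done.

Suppose that $x<x_c$. Let $r_i$ be the number of constituents whose span starts at position $i$, and let $\hat r_i$ be the corresponding number for $\widehat{\mathcal C}$. The sequence $(r_i)$ determines the tree: in preorder, the $i$-th leaf is immediately preceded by exactly $r_i-1$ internal vertices. Moreover,

$$\sum_i\mathbf E|r_i-\hat r_i|\le\varepsilon n.$$

Let $h(\varepsilon)$ be the largest entropy of an integer-valued variable with mean absolute value at most $\varepsilon$. By subadditivity and concavity of entropy,

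$$H(\mathscr T\mid W)\le\sum_iH(r_i-\hat r_i)\le n\,h(\varepsilon).$$

Since $h(\varepsilon)\to0$ as $\varepsilon\to0$ and $H(\mathscr T)=\log C_{n-1}\sim n\log4$, the corollary follows. ∎

## Appendix: Equipartition in the random energy model

We prove Proposition 2.2. The computation goes back to Derrida [7], and we include it because we need a polynomial error bound. Condition 1 of Definition 2.1 is clear, so only condition 2 has to be checked.

Let $g_1,\dots,g_m$ be independent standard Gaussian variables, let $\lambda>0$, and set

$$u_i=\frac{g_i}{\sqrt{2\log m}},\qquad Z=\sum_im^{2\lambda u_i},\qquad p_i=\frac{m^{2\lambda u_i}}Z,\qquad\theta=(1-\lambda^2)_+.$$

The vector $M_a$ corresponds to $m=N^2$ and $\lambda^2=1/(8x)$. The vector $O_a$ corresponds to $m=T$ and $\lambda^2=1/(4y)$. It therefore suffices to show that, for each $\eta>0$, the $p_i$ outside $[m^{-\theta-\eta},m^{-\theta+\eta}]$ have polynomially small expected sum.

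Let $F(u)=1+\lambda^2-(u-\lambda)^2$, $u_*=\min(\lambda,1)$ and $F_*=F(u_*)$. Then $2\lambda u_*-F_*=-\theta$. Shifting the Gaussian and using its tail bound gives, for any interval $U$,

$$\mathbb E\sum_im^{2\lambda u_i}\,\mathbb 1_{\{u_i\in U\}}\le m^{\sup_UF}. \tag{7}$$

Fix a small $\rho>0$, and then $0<\rho'<\min\{\rho,\ u_*,\ \rho^2/(8\lambda)\}$. The following four statements hold outside an event of polynomially small probability.

1. All the $u_i$ are at most $1+\rho'$. This is a union bound.

2. $Z\le m^{F_*+(2\lambda+1)\rho'}$. This follows from 1, (7) and Markov's inequality, since $F\le F_*+2\lambda\rho'$ on $(-\infty,1+\rho']$.

3. The indices with $|u_i-u_*|>\rho$ contribute at most $m^{F_*-\rho^2/2}$ to $Z$. The argument is the same, since $F(u)\le F_*-\rho^2$ when $u\le1+\rho'$ and $|u-u_*|>\rho$.

4. $Z\ge m^{F_*-2\lambda\rho'}$. Indeed, the number of indices with $u_i\ge u_*-\rho'$ is binomial, with mean at least $m^{1-u_*^2+\rho'u_*+o(1)}$. By Chebyshev's inequality it is at least $m^{1-u_*^2}$, and each such index contributes at least $m^{2\lambda(u_*-\rho')}$.

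By 3 and 4, the indices with $|u_i-u_*|>\rho$ have total weight at most $m^{-\rho^2/4}$. By 2 and 4, every other index satisfies $p_i=m^{-\theta+O(\rho)}$, where the implied constant depends only on $\lambda$. Taking $\rho$ small in terms of $\eta$ completes the proof. ∎
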